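\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\BMO}{\mathrm{BMO}}

\begin{document}

\title{Hyperviscosity and unbounded overshoot of vorticity\\
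in two-dimensional flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-dimensional vorticity equation with hyperviscous dissipation
$\nu(-\Delta)^s$, $s>1$. The linear part of this equation violates the maximum
principle, but only by a factor that does not depend on $\nu$. We show that the
nonlinear equation admits no bound of this kind. For generic continuous initial
vorticity the solutions are unbounded as $\nu\to0$, in $L^\infty$ and even in
BMO, on arbitrarily short time intervals. Along the way we prove a flexibility
result for the Euler equation: the strain felt by a fluid particle can be
prescribed as a function of time, within a large class, by perturbations of the
initial vorticity that are arbitrarily small in the uniform norm.
\end{abstract}

\section{Introduction and main results}\label{s:1}

We consider the vorticity equation for a plane incompressible fluid,
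\begin{equation}\label{NS}
  \partial_t\omega + u\cdot\nabla\omega + \nu(-\Delta)^s\omega \,=\, 0\,,
  \qquad u \,=\, \nabla^\perp\Delta^{-1}\omega\,, \qquad t>0\,,\quad x\in\T^2\,,
\end{equation}
where $\T^2=\R^2/\Z^2$ and $\nabla^\perp=(-\partial_2,\partial_1)$. This is the
Euler equation if $\nu=0$ and the Navier--Stokes equation if $\nu>0$ and $s=1$.
When $s>1$ the dissipation is called \emph{hyperviscous}. The initial data are
taken in the Banach space $\cC$ of continuous functions with zero mean on $\T^2$.
For $\nu>0$, $s\ge1$ and $\omega_0\in\cC$, equation \eqref{NS} has a unique
global solution $\omega(t)=\cS^\nu_t(\omega_0)$, which is smooth for $t>0$. By
the classical energy and smoothing estimates, the map $\cS^\nu_t:\cC\to\cC$ is
continuous for each $t>0$.

If $\nu=0$ or $0<s\le1$, the maximum principle gives $\|\omega(t)\|_{L^\infty}
\le\|\omega_0\|_{L^\infty}$, see \cite{CC} for the fractional case. This
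inequality underlies Yudovich's theory \cite{Yu} and the study of the inviscid
limit for bounded vorticity \cite{Ch,CDE}. It fails for $s>1$, because the kernel
of $\exp(-t(-\Delta)^s)$ changes sign. For the linear equation the failure is
mild, since the $L^1(\R^2)$ norm $C_s$ of that kernel does not depend on $t$:
\begin{equation}\label{linbd}
  \|e^{-\nu t(-\Delta)^s}\omega_0\|_{L^\infty} \,\le\, C_s\|\omega_0\|_{L^\infty}\,,
  \qquad \nu>0\,,\quad t>0\,.
\end{equation}
The question addressed here is whether such a \emph{weak maximum principle} holds
for the nonlinear equation, at least in the form
\begin{equation}\label{WMP}
  \sup_{0<\nu\le1}\ \sup_{0<t\le T}\|\cS^\nu_t(\omega_0)\|_{L^\infty}
  \,<\,\infty \qquad\text{for some } T=T(\omega_0)>0\,.
\end{equation}

Hyperviscosity is a standard device in computations of two-dimensional turbulence
\cite{McW}, including those used to test the theory of vortex decay in
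\cite{CMPWY}, which postulates that the extrema of vorticity are conserved. It
is well known to produce overshoots near steep gradients \cite{Ji,MLD}, and
\eqref{WMP} asks whether these remain bounded in the inviscid limit. For scalar
conservation laws, the corresponding uniform bound is the hypothesis left
unproved in Tadmor's work on vanishing hyperviscosity \cite{Ta}. We have not seen
\eqref{WMP} stated as a formal conjecture, and we know of no earlier proof or
counterexample for any $s>1$.

We show that \eqref{WMP} is false for every $s>1$, and that it remains false if
the norm of the solution is replaced by its usual weaker substitute. For
$E\subset\R^2$ of finite positive measure, we denote by $f_E$ the average of $f$
over $E$, and we set
\[
  \osc_E f \,=\, \frac{1}{|E|}\int_E|f-f_E|\dd x\,, \qquad
  \|f\|_{\BMO} \,=\, \sup_{B\text{ disc}}\osc_B f\,.
\]
Note that $\osc_E$ is a seminorm and that $\osc_E f\le\|f\|_{L^\infty}$. Our main
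result reads as follows.

\begin{prop}\label{p:main}
Let $s>1$, $\omega_*\in\cC$, and $\epsilon,K,T>0$. There exist $\tau\in(0,T)$ and
$\nu_0>0$ such that, for every $\nu\in(0,\nu_0)$, one can find smooth initial
data $\omega_0\in\cC$ with
\[
  \|\omega_0-\omega_*\|_{L^\infty}\,\le\,\epsilon \qquad\text{and}\qquad
  \|\cS^\nu_\tau(\omega_0)\|_{L^\infty}\,\ge\,
  \|\cS^\nu_\tau(\omega_0)\|_{\BMO}\,>\,K\,.
\]
\end{prop}

Taking $\omega_*=0$, we see that arbitrarily small vorticity can become
arbitrarily large in an arbitrarily short time. Thus the nonlinear analogue of
\eqref{linbd} holds if and only if $s\le1$. The data in Proposition~\ref{p:main}
depend on $\nu$, but Baire's theorem removes that dependence.

\begin{cor}\label{c:generic}
Let $s>1$. For all $\omega_0$ in a dense $G_\delta$ subset of $\cC$,
\[
  \limsup_{\nu\to0}\ \sup_{0<t<T}\|\cS^\nu_t(\omega_0)\|_{\BMO}\,=\,\infty
  \qquad\text{for every } T>0\,.
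\]
\end{cor}

The mechanism is easy to describe. A shear brings fluid with little vorticity
very close to a peak, and hyperviscosity acting across the resulting edge raises
the peak by a fixed factor. This is repeated many times. The difficulty is that
the stirring must be performed by the solution itself, using vorticity that is
much weaker than the peak being stirred. We resolve it with a result on the Euler
equation which may be of independent interest.

Consider a smooth solution of the Euler equation and a particle trajectory
$x_*(t)$ starting from a point $x_0$ where the vorticity vanishes. The matrix
$M(t)=\nabla u(t,x_*(t))$ is then symmetric and trace-free. We call \emph{strain
history} on $[0,T]$ any continuous family $M(t)$ of such matrices, and we
associate with it the deformation $A(t)$ defined by $A'=MA$, $A(0)=I$. A strain
history is \emph{simple} if $M(t)\neq0$ for all $t\in[0,T]$ and if the map
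$t\mapsto A(t)^\top A(t)$ is one-to-one.

\begin{prop}\label{p:strain}
Let $\bar\omega_0\in\cC$ be smooth, with $\bar\omega_0(x_0)=0$, and assume that
the strain history of the particle $x_0$ under the Euler flow is simple on
$[0,T]$. Let $M_*$ be any simple strain history on $[0,T]$, and let $\epsilon>0$.
There exists a smooth $h\in\cC$, vanishing near $x_0$, such that
$\|h\|_{L^\infty}\le\epsilon$ and such that the strain history $M$ of $x_0$ for
the initial data $\bar\omega_0+h$ satisfies $|M(t)-M_*(t)|\le\epsilon$ for all
$t\in[0,T]$.
\end{prop}

Several ingredients of our proofs have a long history. That bounded vorticity
spread over many scales creates a large strain goes back to Bahouri and Chemin
\cite{BC}. Bourgain and Li \cite{BL} obtained norm inflation for the Euler
equation by first producing a large deformation in this way and then inserting a
perturbation at a much smaller scale, see also \cite{EJ,CMO}. What
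Proposition~\ref{p:strain} adds is control of the entire history of the strain.
Its proof uses complex approximation, as does the work of Glass and Horsin
\cite{GH} on Lagrangian controllability from the boundary. To convert strain into
shear we use Kelvin waves in a linear flow \cite{CrC} and the Orr mechanism
\cite{Orr}. The closest earlier results on the growth of the vorticity itself
seem to be those of Elgindi and Masmoudi \cite{EM}, who perturb the Euler equation
by a singular integral operator. In their setting the linear evolution is already
unbounded on $L^\infty$. In ours, transport and dissipation are both uniformly
bounded on $L^\infty$, and the growth comes only from their alternation.

\medskip\noindent
\textbf{Outline.} Section~\ref{s:2} collects basic facts on vorticity in a linear
flow. In Section~\ref{s:3} we show that this model describes small-scale
perturbations of a smooth Euler flow, and in Section~\ref{s:4} we deduce
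Proposition~\ref{p:strain}. The amplification mechanism is the subject of
Section~\ref{s:5}. Proposition~\ref{p:main} and Corollary~\ref{c:generic} are
proved in Section~\ref{s:6}, and some remaining questions are listed in
Section~\ref{s:7}. Two technical lemmas are proved in the appendix. The exponent
$s>1$ is fixed from now on.

\section{Properties of the vorticity equation in a linear flow}\label{s:2}

We identify $\R^2$ with $\C$, so that $y^\perp=iy$, and we write $D=-i\nabla$ and
$\langle y\rangle=(1+|y|^2)^{1/2}$.

\paragraph{Strain histories as paths in the disc.} A symmetric trace-free matrix
acts as $My=m\bar y$ for some $m\in\C$. Strain histories on $[0,T]$ thus form the
Banach space $C^0([0,T],\C)$, whose norm we denote by $\|\cdot\|$. The deformation
is $A(t)y=\alpha(t)y+\beta(t)\bar y$, where
\[
  \alpha'=m\bar\beta\,,\qquad \beta'=m\bar\alpha\,,\qquad
  \alpha(0)=1\,,\qquad \beta(0)=0\,.
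\]
We have $|\alpha|^2-|\beta|^2=1$, so that $\kappa=\beta/\alpha$ lies in the open
unit disc, and $\kappa'=m/\alpha^2$. Since $\det A=1$, we also have
$|A^{-\top}\xi|=|A\xi^\perp|$, hence
\begin{equation}\label{qdef}
  |A(t)y|^2 \,=\, \frac{|y+\kappa(t)\bar y|^2}{1-|\kappa(t)|^2}\,,\qquad
  q_t(\xi)\,:=\,|A(t)^{-\top}\xi|^2\,=\,
  \frac{|\xi-\kappa(t)\bar\xi|^2}{1-|\kappa(t)|^2}\,.
\end{equation}
In particular $\kappa$ and $A^\top A$ determine each other. Therefore $m$ is
simple if and only if $\kappa$ is an \emph{embedding}, meaning that $\kappa$ is
one-to-one and $\kappa'$ does not vanish.

\begin{lem}\label{l:paths}
The map $m\mapsto\kappa$ is a homeomorphism from $C^0([0,T],\C)$ onto the space
of $C^1$ paths in the open unit disc with $\kappa(0)=0$. The set $\cE$ of simple
strain histories is open and connected.
\end{lem}

\begin{proof}
Given $\kappa$, solve the linear equation
$\alpha'=\kappa'\bar\kappa\,\alpha/(1-|\kappa|^2)$ with $\alpha(0)=1$. Then
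$|\alpha|^2=(1-|\kappa|^2)^{-1}$, and the functions $\beta=\kappa\alpha$,
$m=\alpha^2\kappa'$ satisfy the system above. This provides a continuous inverse.
Embeddings of a compact interval form an open set in the $C^1$ topology. Finally,
an embedding $\kappa$ can be deformed by dilation into $\eta\kappa$, where
$0<\eta<1$ and $\eta T\sup|\kappa'|<1$. The embeddings
$t\mapsto\eta\kappa(\sigma t)/\sigma$, $0<\sigma\le1$, stay in the disc and
converge in $C^1$ to the segment $t\mapsto\eta\kappa'(0)t$ as $\sigma\to0$. The
segments $t\mapsto ct$ with $0<|c|<1/T$ form a connected family.
\end{proof}

\paragraph{Comoving coordinates.} A vorticity distribution $w(t,z)$ on $\R^2$,
placed in the linear flow $M(t)z$ and subject to a hyperviscosity $\mu\ge0$,
evolves according to
\begin{equation}\label{weq}
  \partial_tw+(Mz+V)\cdot\nabla w+\mu(-\Delta)^sw\,=\,0\,,\qquad
  V=\nabla^\perp\Delta^{-1}w\,.
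\end{equation}
Set $\theta(t,y)=w(t,A(t)y)$. The expression $\nabla^\perp\psi\cdot\nabla w$ is
invariant under area-preserving changes of variables, so \eqref{weq} is
equivalent to the case $b=1$ of the equation
\begin{equation}\label{theq}
  \Res\theta\,:=\,\partial_t\theta+U[\theta]\cdot\nabla\theta+\mu\,q_t(D)^s\theta
  \,=\,0\,,\qquad U[\theta]\,:=\,-b\,\nabla^\perp q_t(D)^{-1}\theta\,.
\end{equation}
We allow for any $b>0$, and we consider \eqref{theq} either on $\R^2$ or on a
torus $\T^2_L=\R^2/(L\Z)^2$ with $L\ge1$. Equation \eqref{NS} is the particular
case $L=b=1$, $\kappa\equiv0$.

\paragraph{Stability and decay.} Let $X^N$ be the space of real functions for
which the norm
\[
  \|f\|_{X^N}^2\,=\,\||D|^{-1}f\|_{L^2}^2+\|f\|_{H^N}^2
\]
is finite, with zero mean in the periodic case. We write $X=X^2$ and
$X^\infty=\bigcap_NX^N$. With constants independent of $L\ge1$,
\begin{equation}\label{Xprop}
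  \|f\|_{L^\infty}\le C\|f\|_X\,,\qquad \|\Div G\|_X\le C\|G\|_{H^3}\,.
\end{equation}
By the usual energy method \cite[Chapter~3]{MB}, initial data in $X^\infty$ give
rise to a unique local solution of \eqref{theq} with values in $X^\infty$, which
can be continued as long as its norm in $X$ stays bounded. All solutions of
\eqref{theq} below are of this type. The next two lemmas are proved in
Sections~\ref{ssA1} and \ref{ssA2}.

\begin{lem}\label{l:stab}
Given $T,C_0>0$, there exist $C_1,\delta_1>0$ with the following property. Let
$\phi:[0,T]\to X^\infty$ be continuous and piecewise $C^1$. Assume that, for all
$t\in[0,T]$ and all $\xi$,
\begin{equation}\label{stabhyp}
  b|\xi|^2\le C_0\,q_t(\xi)\,,\qquad
  \|\phi(t)\|_{W^{3,\infty}}+\|\nabla U[\phi(t)]\|_{W^{1,\infty}}\le C_0\,,
\end{equation}
and that $\delta:=\int_0^T\|\Res\phi\|_X\dd t\le\delta_1$. Then the solution of
\eqref{theq} with $\theta(0)=\phi(0)$ exists on $[0,T]$, and
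\[
  \|\theta(t)-\phi(t)\|_X+\|U[\theta(t)]-U[\phi(t)]\|_{W^{1,\infty}}
  \,\le\,C_1\delta\,,\qquad t\in[0,T]\,.
\]
\end{lem}

It is essential that $C_1$ and $\delta_1$ depend on $T$ and $C_0$ only. In
particular they do not depend on $\mu$, on $L$, or on how fast $q_t$ varies.

\begin{lem}\label{l:decay}
Let $\theta$ solve \eqref{theq} on $[0,T]\times\R^2$. Assume either that $\mu>0$
and $\theta(0)$ is a Schwartz function, or that $\mu=0$ and $\theta(0)$ has
compact support. Then
\begin{equation}\label{decay}
  |\nabla^j\theta(t,y)|\,\le\,C_j\langle y\rangle^{-2-2s}\,,\qquad
  j\ge0\,,\quad t\in[0,T]\,,\quad y\in\R^2\,.
\end{equation}
\end{lem}

\section{Insertion of vorticity at a small scale}\label{s:3}

Near a particle, a smooth flow looks like a linear one. In this section we make
that observation precise. Let $(\bar\omega,\bar u)$ be a smooth solution of the
Euler equation on $[0,T]\times\T^2$ with $\bar\omega(0,x_0)=0$. We denote by
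$x_*(t)$ the trajectory of $x_0$ and by $M$ its strain history.

\begin{prop}\label{p:insert}
Let $\theta$ be a solution of \eqref{theq} on $[0,T]\times\R^2$ for the strain
history $M$, with $b=1$ and $\mu\ge0$, which satisfies \eqref{decay}. Let $(w,V)$
be the corresponding solution of \eqref{weq}. For $0<\ell\le1$, let
$(\omega^\ell,u^\ell)$ be the solution of \eqref{NS} with $\nu=\mu\ell^{2s}$ and
\begin{equation}\label{insdata}
  \omega^\ell(0,x)\,=\,\bar\omega(0,x)+\sum_{n\in\Z^2}
  \theta\Bigl(0,\frac{x-x_0+n}{\ell}\Bigr)\,.
\end{equation}
Then, as $\ell\to0$, uniformly for $t\in[0,T]$ and $z$ in bounded sets,
\begin{equation}\label{insconv}
  \omega^\ell(t,x_*(t)+\ell z)\,\to\,w(t,z)\,,\qquad
  \frac{u^\ell(t,x_*(t)+\ell z)-x_*'(t)}{\ell}\,\to\,M(t)z+V(t,z)\,.
\end{equation}
The second convergence also holds for the first derivatives with respect to $z$.
\end{prop}

\begin{proof}
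The function $\omega^\ell(t,\ell z)$ solves \eqref{theq} on $\T^2_{1/\ell}$ with
$b=1$, $q_t(\xi)=|\xi|^2$, and hyperviscosity $\mu$. We compare it with
\[
  \phi(t,z)\,=\,\bar\omega(t,\ell z)+(\Pi w)\bigl(t,z-x_*(t)/\ell\bigr)\,,
  \qquad\text{where}\quad (\Pi G)(z)=\sum_{n\in\Z^2}G(z+n/\ell)\,.
\]
The periodization $\Pi$ commutes with $\nabla$ and $(-\Delta)^s$. Interpolating
between $L^1$ and $L^\infty$, we find
\begin{equation}\label{Pibd}
  \|\Pi G\|_{L^2(\T^2_{1/\ell})}+\|\Pi G\|_{L^\infty}
  \,\le\,C\sup_{z\in\R^2}\langle z\rangle^3|G(z)|\,,
\end{equation}
uniformly in $\ell$.

\medskip\noindent{\bf Step 1:} \emph{The periodized velocity.}
Let $V_\ell=\nabla^\perp\Delta^{-1}\Pi w$. By Poisson's formula,
\[
  V_\ell(t,z)\,=\,\ell^2\sum_{\xi\in2\pi\ell\Z^2\setminus\{0\}}
  \hat V(t,\xi)\,e^{i\xi\cdot z}\,,\qquad
  \hat V(t,\xi)\,=\,-\frac{i\xi^\perp}{|\xi|^2}\,\hat w(t,\xi)\,.
\]
In view of \eqref{decay}, the function $\hat w(t,\cdot)$ is Lipschitz and rapidly
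decreasing, uniformly in $t$. It vanishes at the origin because $w(t)\in X$. Hence
the functions $\hat V(t,\cdot)$ are uniformly bounded, uniformly rapidly
decreasing, and equicontinuous away from the origin. Convergence of Riemann sums
now shows that $V_\ell$ is bounded in $W^{N,\infty}\cap H^N(\T^2_{1/\ell})$ for
every $N$, that $V_\ell\to V$ locally uniformly with all its spatial derivatives,
and that $\|V_\ell\|_{L^2(\T^2_{1/\ell})}\to\|V\|_{L^2(\R^2)}$. All of this is
uniform in $t$. In particular, $\phi$ satisfies \eqref{stabhyp} with a constant
independent of $\ell$. Moreover, if $B_r$ is the disc of radius $r$ centered at
the origin,
\begin{equation}\label{tight}
  \lim_{r\to\infty}\ \limsup_{\ell\to0}\
  \|V_\ell(t)\|_{L^2(\T^2_{1/\ell}\setminus B_r)}\,=\,0\,.
\end{equation}

\medskip\noindent{\bf Step 2:} \emph{The residual.}
Let $W_\ell(t,z)=\ell^{-1}\bigl(\bar u(t,x_*+\ell z)-\bar u(t,x_*)\bigr)$. The
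vector fields $W_\ell$ and $V_\ell$ are periodic and divergence free. Using the
Euler equation for $\bar\omega$ and \eqref{weq} for $w$, we obtain
$(\Res\phi)(t,z+x_*/\ell)=r_1+r_2+r_3$, where
\begin{align*}
  r_1\,&=\,\mu\ell^{2s}\bigl((-\Delta)^s\bar\omega\bigr)(t,x_*+\ell z)\,,\\
  r_2\,&=\,\ell\,V_\ell\cdot(\nabla\bar\omega)(t,x_*+\ell z)
  \,=\,\Div\bigl(\bar\omega(t,x_*+\ell z)\,V_\ell\bigr)\,,\\
  r_3\,&=\,\Div\Pi\bigl((W_\ell+V_\ell-Mz-V)\,w\bigr)\,.
\end{align*}
By scaling, $\|r_1\|_X\le C\mu\ell^{2s-2}$, which tends to zero because $s>1$.

The first expression of $r_2$ gives $\|r_2\|_{H^2}\le C\ell$. The second one
bounds $\||D|^{-1}r_2\|_{L^2}$ by the $L^2$ norm of
$\bar\omega(t,x_*+\ell z)V_\ell$. That norm is bounded, and it tends to zero by
\eqref{tight} because $\bar\omega(t,x_*(t))=0$.

Finally, $W_\ell+V_\ell-Mz-V$ and its derivatives are bounded by
$C\langle z\rangle$ and tend to zero locally uniformly. Since $1+2s>3$, it follows
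from \eqref{decay}, \eqref{Pibd} and \eqref{Xprop} that $\|r_3\|_X\to0$, uniformly
in $t$.

Altogether $\int_0^T\|\Res\phi\|_X\dd t\to0$. By Lemma~\ref{l:stab}, the
difference $\omega^\ell(t,\ell z)-\phi(t,z)$ tends to zero uniformly, and the
difference of the corresponding velocities tends to zero in $W^{1,\infty}$. As
$\Pi w\to w$ and $W_\ell+V_\ell\to Mz+V$ locally uniformly with their derivatives,
this gives \eqref{insconv}.
\end{proof}

\section{Prescribing the strain along a trajectory}\label{s:4}

Our aim here is to prove Proposition~\ref{p:strain}. We surround the particle
with weak annular layers of vorticity, each one much smaller than the previous
ones. A layer is deformed by those outside it, and it modifies the strain felt by
everything inside it. The modifications accumulate, whereas the uniform norms do
not, because the layers are disjoint.

We fix $\bar\omega_0$, $x_0$, $T$ and $\epsilon$ as in the statement. Let $\cR_0$
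be the set of strain histories of $x_0$ for all initial data $\bar\omega_0+h$,
where $h\in\cC$ is smooth, vanishes near $x_0$, and satisfies
$\|h\|_{L^\infty}\le\epsilon$. Let $\cR$ be the closure of $\cR_0$ in
$C^0([0,T],\C)$. We know that $\cR\cap\cE\ne\emptyset$, and we have to show that
$\cE\subset\cR$.

Let $\cF$ be the space of real, even functions
$f\in C_c^\infty(\R^2\setminus\{0\})$ with zero integral. By the Biot--Savart law,
the velocity associated with a vorticity $w$ satisfies
\[
  \overline{V(z)}\,=\,\frac{1}{2\pi i}\int_{\R^2}\frac{w(\zeta)}{z-\zeta}\dd\zeta\,.
\]
If $w(z)=f(A(t)^{-1}z)$ with $f\in\cF$, we deduce that
$\nabla V(0)z=(L_mf)(t)\,\bar z$, where
\begin{equation}\label{Ldef}
  \overline{(L_mf)(t)}\,=\,\frac{i}{2\pi}\int_{\R^2}
  \frac{f(y)}{(\alpha(t)y+\beta(t)\bar y)^2}\dd y\,.
\end{equation}
For fixed $f$, the map $m\mapsto L_mf$ is continuous on $C^0([0,T],\C)$.

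\begin{lem}\label{l:layer}
If $m\in\cR$ and $f\in\cF$, then $\dist(m+\delta L_mf,\cR)=\cO(\delta^2)$ as
$\delta\to0+$.
\end{lem}

\begin{proof}
Assume first that $m\in\cR_0$, and let $h$ be a corresponding perturbation.
Consider \eqref{theq} on $\R^2$ with $b=1$ and $\mu=0$. The time-independent
function $\phi=\delta f$ has residual $\delta^2\Div(fU[f])$. By
Lemma~\ref{l:stab}, if $\delta\le\delta_0$, the solution $\theta$ with
$\theta(0)=\delta f$ exists on $[0,T]$ and satisfies
$\|\theta(t)-\delta f\|_X\le C\delta^2$. Here $\delta_0$ and $C$ depend only on
$f$, $T$, and an upper bound for $\|m\|$. We may assume that
$\delta_0\|f\|_{L^\infty}\le\epsilon$. The solution is even, so that $V(t,0)=0$.
Moreover $\nabla V(t,0)$ differs from the matrix represented by
$\delta(L_mf)(t)$ by at most $C\delta^2$.

We now apply Proposition~\ref{p:insert} to $\theta$ and to the Euler flow with
initial data $\bar\omega_0+h$. For small $\ell$, the term added in
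\eqref{insdata} vanishes near $x_0$, and its support does not meet that of $h$.
Hence the strain history $m^\ell$ of $x_0$ for the solution $\omega^\ell$ belongs
to $\cR_0$. Write the new trajectory of $x_0$ as $x_*(t)+\ell Z_\ell(t)$. Then
$Z_\ell(0)=0$, and $Z_\ell$ is an integral curve of the vector field in
\eqref{insconv}, whose limit vanishes at $z=0$. By Gr\"onwall's lemma,
$Z_\ell\to0$ uniformly on $[0,T]$. The velocity gradient along the new trajectory
therefore converges uniformly to $M(t)+\nabla V(t,0)$. This shows that
$\dist(m+\delta L_mf,\cR)\le C\delta^2$.

Since $C$ and $\delta_0$ are uniform for $m$ in bounded sets, the inequality
extends by continuity to all $m\in\cR$.
\end{proof}

The key observation is that, along a simple history, the available directions are
dense.

\begin{lem}\label{l:dense}
If $m\in\cE$, the set $\{L_mf\,;\,f\in\cF\}$ is dense in $C^0([0,T],\C)$.
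\end{lem}

\begin{proof}
Take a real function $g\in C_c^\infty((0,\infty))$ with $\int g(r)\,r^{-1}\dd r=1$.
For arbitrary $c_0,\dots,c_N\in\C$, the function
\[
  f(re^{i\vartheta})\,=\,g(r)\,\mathrm{Re}\sum_{n=0}^Nc_n\,e^{2i(n+1)\vartheta}
\]
belongs to $\cF$. If $y=re^{i\vartheta}$, we have
\[
  (\alpha y+\beta\bar y)^{-2}\,=\,\alpha^{-2}r^{-2}\sum_{n\ge0}(n+1)(-\kappa)^n
  e^{-2i(n+1)\vartheta}\,,
\]
so that \eqref{Ldef} becomes
\[
  \overline{(L_mf)(t)}\,=\,\frac{i}{2\alpha(t)^2}\sum_{n=0}^N(n+1)\,c_n\,
  (-\kappa(t))^n\,.
\]
The sum is an arbitrary complex polynomial evaluated at $\kappa(t)$. As $m$ is
simple, $\kappa$ is a homeomorphism from $[0,T]$ onto a $C^1$ arc. Such an arc is
a compact set with empty interior and connected complement. By Mergelyan's theorem
\cite[Theorem~20.5]{Ru}, every continuous complex function on such a set is a
uniform limit of polynomials, and the claim follows.
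\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:strain}]
The set $\cR\cap\cE$ is nonempty and closed in $\cE$. As $\cE$ is connected, it
suffices to show that $\cR\cap\cE$ is open. Let $m_0\in\cR\cap\cE$, and choose
$r>0$ such that the open ball of radius $2r$ centered at $m_0$ lies in $\cE$. We
claim that every $m_1$ with $\|m_1-m_0\|<r$ belongs to $\cR$.

We use Ekeland's variational principle \cite{Ek} in the following form. If $J$ is
a continuous nonnegative function on a complete metric space and $m_0$ is any
point, there is a point $m$ such that $J(m)\le J(m_0)$ and
$J(m')\ge J(m)-\frac12\dist(m,m')$ for all $m'$. We apply this to
$J(m)=\|m-m_1\|$ on $\cR$. Since $J(m)<r$, we have $m\in\cE$.

Suppose that $J(m)>0$. By Lemma~\ref{l:dense}, there is $f\in\cF$ such that
$\|L_mf-(m_1-m)\|\le J(m)/10$. By Lemma~\ref{l:layer}, there are points
$m'=m+\delta L_mf+\cO(\delta^2)$ in $\cR$. They satisfy
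\[
  J(m')\le\Bigl(1-\frac{9\delta}{10}\Bigr)J(m)+\cO(\delta^2)\,,\qquad
  \|m'-m\|\le\frac{11\delta}{10}\,J(m)+\cO(\delta^2)\,.
\]
For small $\delta>0$ this contradicts the choice of $m$. Hence $m_1=m\in\cR$.
\end{proof}

\section{Amplification of vorticity in a linear flow}\label{s:5}

We are now free to choose the strain history. The purpose of this section is to
exploit that freedom.

\begin{prop}\label{p:amp}
Let $\epsilon,K,T>0$. There exist $\tau\in(0,T)$, $\mu>0$, a disc $B\subset\R^2$,
a Schwartz function $\theta_0\in X^\infty$ with
$\|\theta_0\|_{L^\infty}\le\epsilon$, and a nonempty open set $\cU$ of simple
strain histories on $[0,\tau]$, with the following property. For every $m\in\cU$,
the solution $w$ of \eqref{weq} with $w(0)=\theta_0$ exists on $[0,\tau]$ and
satisfies $\osc_Bw(\tau)>K$.
\end{prop}

We first study a linear model, and we then show that it is a limit of
\eqref{theq}.

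\subsection{Alternating shears and directional hyperviscosity}\label{s:51}

Fix pairwise non-parallel unit vectors $n_1,n_2,\dots$, and set $e_k=n_k^\perp$.
Let $\Phi:\R\to\R$ be the function whose Fourier transform is $e^{-|\eta|^{2s}}$.
It is even, continuous and integrable, it vanishes at infinity, and
$\int\Phi=1$. It also takes negative values. Otherwise, as $s>1$, Fatou's lemma
would give
\[
  \int_\R r^2\Phi(r)\dd r\,\le\,\lim_{\eta\to0}\frac{2(1-e^{-|\eta|^{2s}})}{\eta^2}
  \,=\,0\,.
\]
Let $\Psi$ be the convolution of $\Phi$ with the indicator function of the set
$\{\Phi\ge0\}$. Then $\Psi(0)=\int\max(\Phi,0)>1$, and we fix $\gamma$ with
$1<\gamma<\Psi(0)$. The averages of $\Psi$ over long intervals are at most
$1+o(1)$, so the continuous function $\Psi$ is not constant. Denoting by $B_1$ the
unit disc in the variable $z=(z_1,z_2)$, we can therefore fix $r_0>0$ such that
\[
  c_0\,:=\,\osc_{B_1}\Psi(r_0z_1)\,>\,0\,.
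\]

Let $\cB$ be the space of real Schwartz functions on $\R$ whose Fourier transform
has compact support in $\R\setminus\{0\}$. This space is dense in $C_0(\R)$, the
space of continuous functions vanishing at infinity, because
$C_c^\infty(\R\setminus\{0\})$ is dense in $L^1(\R)$. For $a>0$ and
$h\in C_0(\R)$, we define two operators on $C_0(\R^2)$ by
\[
  (P_k^ag)(y)=\int_\R\Phi(r)\,g\bigl(y-a^{1/(2s)}re_k\bigr)\dd r\,,\qquad
  (\Sigma_k^hg)(y)=g\bigl(y-h(n_k\cdot y)e_k\bigr)\,.
\]
For the same index $k$ they commute. If $h\in\cB$, their product is the evolution
operator, over a time $a$, of the equation
\begin{equation}\label{model}
  \partial_tg+a^{-1}h(n_k\cdot y)\,e_k\cdot\nabla g+|e_k\cdot D|^{2s}g\,=\,0\,.
\end{equation}
As initial data we use $f_0(y)=(1-|y|^2)e^{-|y|^2}$, which has zero integral and
satisfies $f_0(0)=\|f_0\|_{L^\infty}=1$.

\begin{lem}\label{l:model}
For every $R>0$ there exist $N\ge2$, positive numbers $a_1,\dots,a_N,d$, and
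functions $h_1,\dots,h_N\in\cB$ such that the operator
$\cM=\Sigma_N^{h_N}P_N^{a_N}\cdots\Sigma_1^{h_1}P_1^{a_1}$ satisfies
\[
  \osc_{B_1}(\cM f_0)(d\,z_1e_N)\,>\,R\,.
\]
\end{lem}

\begin{proof}
Let $g\in C_0(\R^2)$ with $g(0)>0$, let $k\ge1$, and note that
$c:=n_k\cdot e_{k+1}\neq0$. Given $\delta>0$, we set $a=\delta^{2s}$ and we define
$h\in C_0(\R)$ by $h(c\delta r)=\delta^{-1}\Phi_-(r)$, where
$\Phi_-=\max(-\Phi,0)$. The function $\tilde g=P_{k+1}^a\Sigma_k^hg$ satisfies
\[
  \tilde g(\delta r'e_{k+1})\,=\,\int_\R\Phi(r'-r)\,
  g\bigl(\delta re_{k+1}-\delta^{-1}\Phi_-(r)e_k\bigr)\dd r\,,\qquad r'\in\R\,.
\]
As $\delta\to0$, the argument of $g$ tends to the origin if $\Phi(r)\ge0$, and to
infinity if $\Phi(r)<0$. Hence $\tilde g(\delta r'e_{k+1})\to g(0)\Psi(r')$
pointwise and boundedly. For small $\delta$ we thus have
\begin{equation}\label{gain}
  \tilde g(0)\,>\,\gamma\,g(0)\,,\qquad
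  \osc_{B_1}\tilde g(\delta r_0z_1e_{k+1})\,>\,\frac{c_0}{2}\,g(0)\,.
\end{equation}
We fix such a $\delta$. Since $g$ is uniformly continuous, both inequalities
persist if $h$ is replaced by a sufficiently close element of $\cB$.

Now choose $a_1$ so small that $g_1=P_1^{a_1}f_0$ satisfies $g_1(0)>1/2$. Applying
the above to $g=g_k$, we choose $h_k$ and $a_{k+1}$ inductively and set
$g_{k+1}=P_{k+1}^{a_{k+1}}\Sigma_k^{h_k}g_k$. We stop at $g_N$ and take $h_N=0$,
so that $\cM f_0=g_N$. By \eqref{gain}, for a suitable $d$ the mean oscillation
in the statement exceeds $c_0\gamma^{N-2}/4$. This is larger than $R$ if $N$ is
large.
\end{proof}

\subsection{Generation of the shears by Kelvin waves}\label{s:52}

Let $\lambda>1$ be a large parameter and set $\rho=(\lambda-1)/(\lambda+1)$. We
consider \eqref{theq} on $\R^2$ with
\begin{equation}\label{params}
  b=\lambda^{-1}\,,\qquad \mu=\lambda^{-s}\,,\qquad |\kappa(t)|\le\rho\,.
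\end{equation}
By \eqref{qdef} we then have $b|\xi|^2\le q_t(\xi)$. If $\kappa=\rho n_k^2$, where
$n_k^2$ is the square of the complex number $n_k$, then
$q(\xi)=\lambda(e_k\cdot\xi)^2+\lambda^{-1}(n_k\cdot\xi)^2$. In that case the
operators $U$ and $\cD:=\mu\,q(D)^s$ have symbols
\begin{equation}\label{symbols}
  \frac{-i\xi^\perp}{\lambda^2(e_k\cdot\xi)^2+(n_k\cdot\xi)^2}
  \qquad\text{and}\qquad
  \bigl((e_k\cdot\xi)^2+\lambda^{-2}(n_k\cdot\xi)^2\bigr)^s\,.
\end{equation}
As $\lambda\to\infty$, the dissipation acts only in the direction $e_k$, and the
velocity created by a fixed localized vorticity disappears. On the other hand, a
plane wave depending only on $n_k\cdot y$ still creates a shear of order one. We
can thus store all the shears of Lemma~\ref{l:model} in the initial data, and
switch them on one after the other by moving $\kappa$.

\begin{proof}[Proof of Proposition~\ref{p:amp}]
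We apply Lemma~\ref{l:model} with $R=1+2K/\epsilon$. Let $t_0=0$,
$t_k=a_1+\dots+a_k$, and $I_k=(t_{k-1},t_k)$. We write $n(t)=n_k$ and $e(t)=e_k$
for $t\in I_k$, and we set
\[
  v_k=a_k^{-1}h_k\,,\qquad u_k(y)=v_k(n_k\cdot y)\,e_k\,.
\]

\medskip\noindent{\bf Step 1:} \emph{An approximate solution.}
For $1\le j\le N$ we define the plane wave $H_j(t,y)=p_j(t,n_j\cdot y)$ by
\[
  \hat p_j(t,\eta)\,=\,\widehat{v_j'}(\eta)\,
  \exp\Bigl(-|\eta|^{2s}\int_{t_j}^t|n_j\cdot e(t')|^{2s}\dd t'\Bigr)\,,
  \qquad t\in[0,t_N]\,.
\]
This makes sense for $t<t_j$ as well, because $v_j\in\cB$. Since
$n_j\cdot e_j=0$, we have $p_j(t)=v_j'$ for $t\in I_j$.

Given $Q>0$, let $F$ be the solution of the linear problem
\begin{equation}\label{Feq}
  \partial_tF+u_k\cdot\nabla F+|e_k\cdot D|^{2s}F\,=\,-\sum_{j\ne k}\Div(u_kH_j)
  \quad\text{for }t\in I_k\,,\qquad F(0)=Qf_0\,,
\end{equation}
which is continuous in time. For $j\neq k$ the product $u_kH_j$ is a Schwartz
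function, as $n_j$ and $n_k$ are not parallel. The evolution operator of
\eqref{model} preserves every space $X^{N'}$, being the product of a bounded
Fourier multiplier and of the composition with a smooth area-preserving shear.
Thus $F:[0,t_N]\to X^\infty$ is continuous and piecewise $C^1$. By linearity
$F(t_N)=Q\cM f_0+F_0$, where $F_0$ does not depend on $Q$. We choose
\[
  Q\,=\,1+\|F_0\|_{L^\infty}+\sum_{j=1}^N\sup_{t,r}|p_j(t,r)|\,.
\]
Nothing so far depends on $\lambda$.

Finally, let $\chi$ be a real Schwartz function on $\R$ with
$|\chi|\le\chi(0)=1$, whose Fourier transform is supported in $[-1,1]$. We define
\[
  \phi\,=\,F+\sum_{j=1}^N\chi_jH_j\,,\qquad\text{where}\quad
  \chi_j(y)=\chi(\lambda^{-2}e_j\cdot y)\,.
\]
Then $\phi$ takes its values in $X^\infty$, and $\phi(0)$ is a Schwartz function.
Moreover
\begin{equation}\label{phibd}
  \|\phi(0)\|_{L^\infty}\le2Q\,,\qquad
  \|\phi(t_N)-Q\cM f_0\|_{L^\infty}\le Q-1\,.
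\end{equation}
The integral $\int\langle\xi\rangle^3|\hat\phi(t,\xi)|\dd\xi$ is bounded uniformly
in $t$ and $\lambda$. Hence, under \eqref{params}, hypothesis \eqref{stabhyp}
holds with a constant $C_0$ that depends neither on $\lambda$ nor on the path
$\kappa$. By Lemma~\ref{l:stab} there is $\delta_*>0$, also independent of
$\lambda$ and $\kappa$, with the following property. If
\begin{equation}\label{smallres}
  \int_0^{t_N}\|\Res\phi\|_X\dd t\,<\,\delta_*\,,
\end{equation}
then the solution $\Theta$ of \eqref{theq} with $\Theta(0)=\phi(0)$ exists on
$[0,t_N]$ and satisfies $\|\Theta-\phi\|_{L^\infty}\le1$.

\medskip\noindent{\bf Step 2:} \emph{The residual for a piecewise constant path.}
We compute $\Res\phi$ for the discontinuous path $\kappa(t)=\rho\,n(t)^2$, and we
show that it tends to zero in $L^1((0,t_N),X)$ as $\lambda\to\infty$. Let
$t\in I_k$.

The function $\chi_jH_j$ has $L^2$ norm $\cO(\lambda)$. Its Fourier transform is
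supported in a set of the form
\[
  |e_j\cdot\xi|\le\lambda^{-2}\,,\qquad C^{-1}\le|n_j\cdot\xi|\le C\,.
\]
On that set, the second symbol in \eqref{symbols} equals
$|n_j\cdot e_k|^{2s}|n_j\cdot\xi|^{2s}+\cO(\lambda^{-2})$. The first symbol is
$\cO(\lambda^{-2})$ if $j\ne k$, and equals $-ie_k/(n_k\cdot\xi)+\cO(\lambda^{-2})$
if $j=k$. By Plancherel's theorem and the definition of $p_j$,
\[
  \|(\partial_t+\cD)(\chi_jH_j)\|_X+\|U[\chi_jH_j]-\delta_{jk}\,\chi_ku_k\|_{H^3}
  \,=\,\cO(\lambda^{-1})\,.
\]

Next, the first symbol in \eqref{symbols} is bounded by $|\xi|^{-1}$ and tends to
zero almost everywhere. The second one is bounded by $|\xi|^{2s}$ and tends to
$|e_k\cdot\xi|^{2s}$. By dominated convergence, $U[F]\to0$ in $L^1(I_k,H^3)$ and
$(\cD-|e_k\cdot D|^{2s})F\to0$ in $L^1(I_k,X)$.

In particular $U[\phi]-\chi_ku_k\to0$ in $L^1(I_k,H^3)$. We write the nonlinear
term as $\Div(\phi\,U[\phi])$, and we use \eqref{Xprop}, \eqref{Feq}, and the bound
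on $\phi$ in $W^{3,\infty}$. Up to terms that tend to zero in $L^1(I_k,X)$, we find
that $\Res\phi$ equals
\[
  \Div\Bigl((\chi_k-1)u_kF+\sum_{j\ne k}(\chi_j\chi_k-1)u_kH_j\Bigr)
  +\Div\bigl(\chi_k^2u_kH_k\bigr)\,.
\]
The vector field in the first term tends to zero in $L^1(I_k,H^3)$, again by
dominated convergence. In the last term $H_k=v_k'(n_k\cdot y)$, so that
\[
  \Div\bigl(\chi_k^2u_kH_k\bigr)\,=\,\Div\Bigl(\frac{1}{2\lambda^2}\,
  (\chi^2)'(\lambda^{-2}e_k\cdot y)\,v_k(n_k\cdot y)^2\,n_k\Bigr)\,.
\]
The vector field on the right is $\cO(\lambda^{-1})$ in $H^3$, and our claim
follows from \eqref{Xprop}.

\medskip\noindent{\bf Step 3:} \emph{Choice of $\lambda$ and of a simple path.}
Let $B$ be the disc of radius $d\lambda^{-1/2}$ centered at the origin. By
\eqref{qdef}, the ellipse $A^{-1}B$ depends only on $\kappa$, and we denote it by
$E(\kappa)$. In particular
\[
  E(\rho n_N^2)\,=\,\bigl\{d\,z_1e_N+d\lambda^{-1}z_2n_N\,;\,z\in B_1\bigr\}\,.
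\]
As $\cM f_0$ is continuous, Lemma~\ref{l:model} shows that its mean oscillation on
this ellipse exceeds $R$ when $\lambda$ is large. We fix $\lambda$ so large that
this is the case, that \eqref{smallres} holds for the path of Step~2, and that
\[
  \tau\,:=\,\frac{2Q\,t_N}{\epsilon\lambda}\,<\,T\,.
\]

Let $n^{(p)}:[0,t_N]\to\C$, $p\ge1$, be smooth functions of modulus one such that
$n^{(p)}(t_N)=n_N$ and $n^{(p)}(t)\to n(t)$ almost everywhere as $p\to\infty$. The
paths
\[
  \kappa_p(t)\,=\,\rho\,(1-e^{-pt})\,n^{(p)}(t)^2
\]
start at the origin and satisfy $|\kappa_p|<\rho$. They are embeddings, because
their modulus has a positive derivative. For fixed $\lambda$ and $t$, the norm
$\|\Res\phi(t)\|_X$ is a continuous function of $\kappa(t)$ in the disc
$|\kappa|\le\rho$, and it is bounded uniformly in $t$. By dominated convergence,
the path $\kappa=\kappa_p$ satisfies \eqref{smallres} when $p$ is large. Since
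$\kappa_p(t_N)\to\rho n_N^2$, for large $p$ it also satisfies
\begin{equation}\label{open}
  \sup_t|\kappa(t)|<\rho\,,\qquad \osc_{E(\kappa(t_N))}\cM f_0\,>\,R\,.
\end{equation}
The embeddings with $\kappa(0)=0$ that satisfy \eqref{smallres} and \eqref{open}
thus form a nonempty set, which is open in the $C^1$ topology. For each of them,
Step~1 and \eqref{phibd} provide a solution $\Theta$ with
\[
  \|\Theta(0)\|_{L^\infty}\le2Q\,,\qquad
  \osc_{E(\kappa(t_N))}\Theta(t_N)\,>\,Q(R-1)\,.
\]

\medskip\noindent{\bf Step 4:} \emph{Rescaling.}
Let $c=\epsilon/(2Q)$. The function $\theta(t,y)=c\,\Theta(c\lambda t,y)$ solves
\eqref{theq} on $[0,\tau]$ with $b=1$, with $\mu=c\lambda^{1-s}$, and with the
path $t\mapsto\kappa(c\lambda t)$. By Lemma~\ref{l:paths}, the paths of Step~3
correspond in this way to a nonempty open set $\cU$ of simple strain histories on
$[0,\tau]$. The initial data $\theta_0=c\,\phi(0)$ do not depend on the path and
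satisfy $\|\theta_0\|_{L^\infty}\le\epsilon$. Finally, mean oscillations are
invariant under linear changes of variables, so that
$\osc_Bw(\tau)>cQ(R-1)=K$.
\end{proof}

\section{Failure of the weak maximum principle}\label{s:6}

It remains to put together the results of the last three sections.

\begin{proof}[Proof of Proposition~\ref{p:main}]
Take a smooth $\bar\omega_0\in\cC$ with
$\|\bar\omega_0-\omega_*\|_{L^\infty}<\epsilon/3$. Having zero mean,
$\bar\omega_0$ vanishes at some point $x_0$. We may assume that the initial
velocity gradient at $x_0$ is nonzero. Indeed, the kernel of
$\nabla\nabla^\perp\Delta^{-1}$ is not constant on $\T^2\setminus\{0\}$, so this
can be arranged by adding an arbitrarily small smooth function with zero mean,
supported away from $x_0$. Then $\kappa'(0)\ne0$. Hence there is $T_0\in(0,T)$ such
that the strain history of $x_0$ under the Euler flow is simple on $[0,\tau]$ for
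every $\tau\le T_0$.

We apply Proposition~\ref{p:amp} with the parameters $\epsilon/4$, $K$, $T_0$, and
we obtain $\tau$, $\mu$, $B$, $\theta_0$ and $\cU$. By Proposition~\ref{p:strain}
on $[0,\tau]$, there is a smooth $h\in\cC$, vanishing near $x_0$, such that
$\|h\|_{L^\infty}\le\epsilon/3$ and such that the strain history of $x_0$ for the
data $\bar\omega_0+h$ belongs to $\cU$. For that history, the solution $w$ of
\eqref{weq} with $w(0)=\theta_0$ satisfies $\osc_Bw(\tau)>K$, and \eqref{decay}
holds by Lemma~\ref{l:decay}.

We now apply Proposition~\ref{p:insert} to the Euler flow with initial data
$\bar\omega_0+h$, taking $\ell=(\nu/\mu)^{1/(2s)}$. As $\nu\to0$, the uniform norm
of the sum in \eqref{insdata} tends to $\|\theta_0\|_{L^\infty}\le\epsilon/4$.
Thus $\omega_0:=\omega^\ell(0)$ satisfies
$\|\omega_0-\omega_*\|_{L^\infty}\le\epsilon$ for all small $\nu$. By
\eqref{insconv}, the mean oscillation of $\cS^\nu_\tau(\omega_0)$ on the disc
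$x_*(\tau)+\ell B$ converges to $\osc_Bw(\tau)$. It therefore exceeds $K$ for all
small $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:generic}]
For $n\ge1$, let $G_n$ be the set of all $\omega_0\in\cC$ such that
$\|\cS^\nu_t(\omega_0)\|_{\BMO}>n$ for some $\nu,t\in(0,1/n)$. This set is open
because each map $\cS^\nu_t$ is continuous, and it is dense by
Proposition~\ref{p:main}. By Baire's theorem $\bigcap_nG_n$ is a dense $G_\delta$
set, and its elements have the desired property.
\end{proof}

\section{Discussion}\label{s:7}

We have shown that no hyperviscous regularization $\nu(-\Delta)^s$, $s>1$, of the
two-dimensional Euler equation is uniformly bounded in Yudovich's class, even
locally in time and even for continuous vorticity. Our method has clear
limitations, and these suggest several questions.

First, the proof gives no rate. Proposition~\ref{p:strain} rests on two
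nonconstructive arguments, and the number of layers it requires is presumably very
large. We therefore make no claim about the size of the overshoots at the
resolutions used in practice. It would be interesting to know how fast the best
constant in the nonlinear analogue of \eqref{linbd} grows as $\nu\to0$.

Second, the data in Corollary~\ref{c:generic} cannot be smooth. If $\omega_0$ is
smooth, we can apply Lemma~\ref{l:stab} with $\phi$ equal to the solution of the
Euler equation. This shows that $\cS^\nu_t(\omega_0)$ converges uniformly, at the
rate $\cO(\nu)$, on bounded time intervals. We do not know whether the solution
issued from fixed smooth data is bounded uniformly in both $\nu$ and
$t\in(0,\infty)$. A counterexample would require the Euler flow to create by
itself the small scales that we have put into the data.

Third, one may ask for uniform bounds in $L^p$. For $p=2$ such a bound follows
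from the enstrophy balance. For $2<p<\infty$ our construction does not decide the
question, because the amplified region is much smaller than the layers that
surround it. Proposition~\ref{p:main} only implies that the best constant in $L^p$,
if it is finite, tends to infinity with $p$.

Finally, the restriction to simple strain histories in
Proposition~\ref{p:strain} comes from Lemma~\ref{l:dense}, which fails when the
path $\kappa$ contains a loop. We do not know whether all continuous strain
histories can nevertheless be approximated.

\appendix

\section{Appendix}\label{sA}

\subsection{Proof of Lemma~\ref{l:stab}}\label{ssA1}

Below, $C$ denotes constants that depend only on $C_0$. We use the embeddings
$H^2\subset L^\infty$ and $H^1\subset L^4$, whose constants are uniform on $\R^2$
and on the tori $\T^2_L$ with $L\ge1$. As long as $\theta$ exists, the difference
$g=\theta-\phi$ satisfies
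\[
  \partial_tg+W\cdot\nabla g+\mu\,q_t(D)^sg\,=\,-\Div(\phi\,U[g])-\Res\phi\,,
  \qquad W=U[\phi]+U[g]\,.
\]
The first inequality in \eqref{stabhyp} gives $\|U[g]\|_{H^3}\le C\|g\|_X$.
Consequently
\[
  \|U[g]\|_{W^{1,\infty}}+\|\Div(\phi\,U[g])\|_X\le C\|g\|_X\,,\qquad
  \|\nabla W\|_{L^\infty}\le C(1+\|g\|_X)\,.
\]

We take the scalar product of the equation with $g$ in $X$. The dissipative term
is nonnegative, because $\mu\,q_t(D)^s$ is a nonnegative Fourier multiplier. To
treat the transport term, we write $g=\Delta\psi$ and use $\Div W=0$. This gives
\[
  \bigl|\bigl(|D|^{-1}(W\cdot\nabla g),|D|^{-1}g\bigr)_{L^2}\bigr|
  =\Bigl|\int\Delta\psi\;W\cdot\nabla\psi\Bigr|
  =\Bigl|\sum_{j,k}\int\partial_jW_k\,\partial_j\psi\,\partial_k\psi\Bigr|
  \le C\|\nabla W\|_{L^\infty}\|g\|_X^2\,.
\]
In the $H^2$ scalar product, the terms in which no derivative falls on $W$ vanish.
The others are bounded by $C\|g\|_{H^2}$ times
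\[
  \|\nabla W\|_{L^\infty}\|g\|_{H^2}+\|\nabla^2U[\phi]\|_{L^\infty}\|\nabla g\|_{L^2}
  +\|\nabla^2U[g]\|_{L^4}\|\nabla g\|_{L^4}\,.
\]
We conclude that
\[
  \frac{{\rm d}}{{\rm d}t}\|g\|_X\,\le\,C\bigl(\|g\|_X+\|g\|_X^2\bigr)
  +\|\Res\phi\|_X\,,\qquad g(0)=0\,.
\]
As long as $\|g\|_X\le1$, Gr\"onwall's lemma gives $\|g(t)\|_X\le e^{2CT}\delta$.
If $\delta\le\delta_1:=\frac12e^{-2CT}$, this bound persists up to time $T$ by
continuity. In particular the solution exists on $[0,T]$, and the lemma follows.
\qed

\subsection{Proof of Lemma~\ref{l:decay}}\label{ssA2}

Since $\theta$ is continuous with values in $X^\infty$, the velocity $U[\theta]$
is bounded together with all its spatial derivatives. If $\mu=0$, the support of
$\theta(t)$ therefore stays in a fixed compact set, and \eqref{decay} is clear.

Assume that $\mu>0$. For $0\le t'<t\le T$, let $\Gamma(t,t')$ be the convolution
kernel with symbol $e^{-(t-t')p(\xi)}$, where $p$ is the average over
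$\sigma\in[t',t]$ of $\mu\,q_\sigma(\xi)^s$. The function $p$ is homogeneous of
degree $2s$. On the unit circle it is smooth and bounded away from zero, uniformly
in $t$ and $t'$. Hence $e^{-p}$ and its derivatives decay rapidly at infinity, and
\[
  |\nabla^j(e^{-p(\xi)}-1)|\le C_j|\xi|^{2s-j}\,,\qquad 0<|\xi|\le1\,,\quad j\ge0\,.
\]
A dyadic decomposition in $\xi$ shows that the inverse Fourier transforms of
$e^{-p}$ and $\xi e^{-p}$ are bounded by $C\langle y\rangle^{-2-2s}$. By scaling,
with $r=(t-t')^{1/(2s)}$,
\[
  |\nabla^j\Gamma(t,t')(y)|\,\le\,C\,r^{-2-j}\langle y/r\rangle^{-2-2s}\,,
  \qquad j=0,1\,.
\]

Let $Y^N$ be the Banach space of functions whose derivatives of order at most $N$
are $\cO(\langle y\rangle^{-2-2s})$. Splitting the convolution integral at
$|y'|=|y|/2$, we see that convolution with $\nabla^j\Gamma(t,t')$ is bounded on
$Y^N$, with norm at most $Cr^{-j}$. We now regard Duhamel's formula
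\[
  \theta(t)\,=\,\Gamma(t,0)*\theta(0)-\int_0^t\nabla\Gamma(t,t')*
  \bigl(U[\theta]\,\theta\bigr)(t')\dd t'
\]
as a linear equation for $\theta$, the velocity being given. The singularity
$(t-t')^{-1/(2s)}$ is integrable. Successive approximations therefore converge to
a solution that is bounded on $[0,T]$ with values in $Y^N$. For the same reason
the equation has only one bounded solution, which must then be $\theta$. As $N$ is
arbitrary, this proves \eqref{decay}. \qed

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{BC} H. Bahouri and J.-Y. Chemin, \'Equations de transport relatives \`a
des champs de vecteurs non-lipschitziens et m\'ecanique des fluides,
Arch. Rational Mech. Anal. {\bf 127} (1994), 159--181.

\bibitem{BL} J. Bourgain and D. Li, Strong ill-posedness of the incompressible
Euler equation in borderline Sobolev spaces, Invent. Math. {\bf 201} (2015),
97--157.

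\bibitem{CMPWY} G. F. Carnevale, J. C. McWilliams, Y. Pomeau, J. B. Weiss, and
W. R. Young, Evolution of vortex statistics in two-dimensional turbulence,
Phys. Rev. Lett. {\bf 66} (1991), 2735--2737.

\bibitem{Ch} J.-Y. Chemin, A remark on the inviscid limit for two-dimensional
incompressible fluids, Comm. Partial Differential Equations {\bf 21} (1996),
1771--1779.

\bibitem{CDE} P. Constantin, T. D. Drivas, and T. M. Elgindi, Inviscid limit of
vorticity distributions in the Yudovich class, Comm. Pure Appl. Math. {\bf 75}
(2022), 60--82.

\bibitem{CC} A. C\'ordoba and D. C\'ordoba, A maximum principle applied to
quasi-geostrophic equations, Comm. Math. Phys. {\bf 249} (2004), 511--528.

\bibitem{CMO} D. C\'ordoba, L. Mart\'inez-Zoroa, and W. S. O\.za\'nski,
Instantaneous gap loss of Sobolev regularity for the 2D incompressible Euler
equations, Duke Math. J. {\bf 173} (2024), 1931--1971.

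\bibitem{CrC} A. D. D. Craik and W. O. Criminale, Evolution of wavelike
disturbances in shear flows: a class of exact solutions of the Navier--Stokes
equations, Proc. Roy. Soc. London A {\bf 406} (1986), 13--26.

\bibitem{Ek} I. Ekeland, On the variational principle, J. Math. Anal. Appl.
{\bf 47} (1974), 324--353.

\bibitem{EJ} T. M. Elgindi and I.-J. Jeong, Ill-posedness for the incompressible
Euler equations in critical Sobolev spaces, Ann. PDE {\bf 3} (2017), Paper No.~7.

\bibitem{EM} T. M. Elgindi and N. Masmoudi, $L^\infty$ ill-posedness for a class
of equations arising in hydrodynamics, Arch. Ration. Mech. Anal. {\bf 235}
(2020), 1979--2025.

\bibitem{GH} O. Glass and T. Horsin, Approximate Lagrangian controllability for
the 2-D Euler equation. Application to the control of the shape of vortex
patches, J. Math. Pures Appl. {\bf 93} (2010), 61--90.

\bibitem{Ji} J. Jim\'enez, Hyperviscous vortices, J. Fluid Mech. {\bf 279}
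(1994), 169--176.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible
Flow}, Cambridge University Press, 2002.

\bibitem{MLD} A. Mariotti, B. Legras, and D. G. Dritschel, Vortex stripping and
the erosion of coherent structures in two-dimensional flows, Phys. Fluids
{\bf 6} (1994), 3954--3962.

\bibitem{McW} J. C. McWilliams, The emergence of isolated coherent vortices in
turbulent flow, J. Fluid Mech. {\bf 146} (1984), 21--43.

\bibitem{Orr} W. M'F. Orr, The stability or instability of the steady motions of
a perfect liquid and of a viscous liquid, Proc. Roy. Irish Acad. A {\bf 27}
(1907), 9--138.

\bibitem{Ru} W. Rudin, \emph{Real and Complex Analysis}, third edition,
McGraw-Hill, 1987.

\bibitem{Ta} E. Tadmor, Burgers' equation with vanishing hyper-viscosity,
Commun. Math. Sci. {\bf 2} (2004), 317--324.

\bibitem{Yu} V. I. Yudovich, Non-stationary flows of an ideal incompressible
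fluid, Zh. Vychisl. Mat. i Mat. Fiz. {\bf 3} (1963), 1032--1066.

\end{thebibliography}

\end{document}
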